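# The negative radial contributions to the light-cone QCD sum rule for $g_{D^*D\pi}$, derived from the light-cone expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becirevic et al. reconciled the light-cone sum rule (LCSR) for $g_{D^*D\pi}$ with experiment by fitting a negative radial residue. I show that the light-cone expansion itself requires negative terms. For power-law pion distribution amplitudes I obtain them in closed form, and find that the standard triangle gives the smallest coupling of all convex symmetric duality regions. I then construct an infinite resonance tower which matches the twist-2 and twist-3 terms for every ratio of the two Borel parameters. All its transition residues are negative, and none is fitted. The minimal tower raises the standard result by a factor of about 1.3, giving the estimate $g_{D^*D\pi}=17.8\pm3.7$.

## 1. Where the difficulty stands

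The measured coupling is $g_{D^*D\pi}=16.92\pm0.19$ [1]. The original LCSR gave $12.5$ [2]. The most complete calculation, by Khodjamirian, Melić, Wang and Wei, includes radiative corrections at twists 2 and 3 and gives $14.1^{+1.3}_{-1.2}$ [3].

Becirevic et al. [4] added a negative radial excitation to the hadronic side and chose its residue by Borel stability, obtaining $17<g_{D^*D\pi}<25$. The sign has since been supported by a static lattice calculation [5] and by an analysis of the $D\to\pi$ form factor [6], which uses the superconvergence relation of ref. [7]. The residue has nevertheless remained a free parameter of the sum rule.

For this reason the authors of ref. [3] regard the proposal as model dependent, and ask whether some duality region corresponds to the ground state alone. They also hold, as does recent work [8], that the shape of the region is irrelevant at leading order, because the spectral density lies on the diagonal $s_1=s_2$.

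Several earlier ideas are used below. Negative off-diagonal transitions, and the resulting preference for a triangular region, are known from the Isgur–Wise function and from oscillator models [9]. Pullin and Zwicky study the dependence on the region for radiative couplings [10]. Towers of Veneziano type have been used for form factors [11], and a tower with diagonal couplings is known to give a flat pion distribution amplitude [12]. To my knowledge, the off-diagonal density (5) and the solution (13)–(14) of this sum rule are new.

## 2. A solution: the radial terms follow from the quark side

Let $\sigma_i=1/M_i^2$, $\sigma=\sigma_1+\sigma_2$, $u=\sigma_2/\sigma$, $\bar u=1-u$ and $x_i=s_i-m_c^2$. Divide the double Borel transform of ref. [2] by $m_cf_\pi e^{-\sigma m_c^2}$ and call the result $\Pi$:

$$
\Pi=\iint dx_1dx_2\,\rho(x_1,x_2)\,e^{-\sigma_1x_1-\sigma_2x_2}. \tag{1}
$$

A pair of states $(D_j^*,D_k)$ contributes to $\rho$ a point mass

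$$
Z_{jk}=\frac{m_{D_k}^2m_{D_j^*}f_{D_k}f_{D_j^*}\,g_{D_j^*D_k\pi}}{m_c^2f_\pi}. \tag{2}
$$

On the quark side I keep twists 2 and 3 at leading order in $\alpha_s$, and write

$$
\Pi=N(u\bar u)^\alpha\left(\frac{\mathcal A}{\sigma}+\mathcal B\right),\qquad
\mathcal A=1+\frac{2\mu_\pi}{3m_c},\quad \mathcal B=\frac{\mu_\pi m_c}{3},\quad
N=\frac{\Gamma(2+2\alpha)}{\Gamma(1+\alpha)^2}. \tag{3}
$$

For $\alpha=1$ this is exactly eq. (40) of ref. [2] at twists 2 and 3 with asymptotic amplitudes. For $0<\alpha<1$ it is the usual power-law model, used here at both twists. Its exponent is fixed by the second Gegenbauer moment, $\alpha=(7-18a_2)/(7+12a_2)$.

### The sign

Negative terms are needed whatever the detailed shape of the amplitudes. At fixed $\sigma$,

$$
\partial_u^2\Pi=\sigma^2\iint dx_1dx_2\,\rho\,(x_1-x_2)^2e^{-\sigma_1x_1-\sigma_2x_2}.
$$

If $\rho$ were non-negative off the diagonal, $\Pi$ would be convex in $u$. A function which is positive at $u=1/2$ and vanishes at both ends is not convex. Since the ground-state term is positive, transitions involving excited states must contribute negatively. This is a two-variable form of the argument of ref. [7].

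For the amplitudes (3) the negative part can be calculated.

**Result 1.** *For $0<\alpha<1$, the expression (3) equals*

$$
\Pi=\frac12\iint_0^\infty dx_1dx_2\;h(x_1,x_2)\left(e^{-\sigma_1x_1}-e^{-\sigma_1x_2}\right)\left(e^{-\sigma_2x_1}-e^{-\sigma_2x_2}\right), \tag{4}
$$

$$
h=N\,\frac{\sin\pi\alpha}{\pi}\,\frac{(x_1x_2)^\alpha}{|x_1-x_2|^{1+2\alpha}}\left[\mathcal A+\alpha\mathcal B\left(\frac1{x_1}+\frac1{x_2}\right)\right]. \tag{5}
$$

*Hence $\rho=-h<0$ at every point off the diagonal.*

To prove this, take the $\mathcal A$ term first. By symmetry, restrict the integral to $x_1=tx_2$ with $0<t<1$ and drop the factor $1/2$. The powers of $x_2$ cancel, and the $x_2$ integral of the exponentials is

$$
\frac1\sigma\left[\frac1t+1-\frac1{u+\bar ut}-\frac1{\bar u+ut}\right]
=\frac{1+t}{\sigma t}\,\frac{u\bar u}{u\bar u+\lambda},\qquad \lambda=\frac{t}{(1-t)^2}.
$$

The remaining measure is $t^\alpha(1-t)^{-1-2\alpha}dt$, and $d\lambda/\lambda=(1+t)\,dt/[t(1-t)]$. The integral therefore becomes

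$$
\frac{N\mathcal A}{\sigma}\,\frac{\sin\pi\alpha}{\pi}\int_0^\infty d\lambda\,\lambda^{\alpha-1}\frac{u\bar u}{u\bar u+\lambda}=\frac{N\mathcal A}{\sigma}(u\bar u)^\alpha .
$$

For the $\mathcal B$ term, note that multiplying the two brackets in (4) by $\sigma$ is the same as applying $-(\partial_{x_1}+\partial_{x_2})$ to their product. Integrate by parts. There is no boundary term, since $(x_1x_2)^\alpha$ vanishes on the axes, and the derivative of this factor gives the second term of (5). This completes the proof.

### The duality region

Set $u=1/2$, $x=(x_1+x_2)/2$, $y=(x_1-x_2)/2$ and $x_s=s_0-m_c^2$. The standard sum rule integrates over the triangle $x<x_s$:

$$
Z_{00}\,e^{-\sigma x_0}=\Pi_\triangle=\frac{N}{4^\alpha}\left[\mathcal A\,\frac{1-e^{-\sigma x_s}}{\sigma}+\mathcal B\right],\qquad x_0=\frac{m_D^2+m_{D^*}^2}{2}-m_c^2 . \tag{6}
$$

Let $\Sigma$ be any convex symmetric region containing the same segment of the diagonal. It lies inside the triangle, since it contains the midpoint of each pair of mirror points. The diagonal terms of (4) are the same for both regions, so

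$$
\Pi_\Sigma-\Pi_\triangle=\iint_{\triangle\setminus\Sigma}dx_1dx_2\;h\,e^{-\sigma x}\;\ge\;0 . \tag{7}
$$

Thus **the triangle gives the smallest coupling in this class**.

Now take the square, which results from imposing the threshold in each channel separately. Near its corner the integral (7) behaves as $\int dy\,|y|^{-2\alpha}$, and diverges for $\alpha\ge1/2$. Rounding the corner on smaller and smaller scales then produces every value between $\Pi_\triangle$ and infinity. In this sense the question of ref. [3] has a negative answer: a region can be tuned to give the ground state, but the expansion does not say which one.

The dependence on the shape survives for asymptotic amplitudes. At $\alpha=1$ we have $\Pi=6\sigma_1\sigma_2(\mathcal A/\sigma^3+\mathcal B/\sigma^2)$, so that for any weight $w$

$$
\iint\rho\,w=\frac14\int_0^\infty dx\,(3\mathcal Ax^2+6\mathcal Bx)\,(\partial_x^2-\partial_y^2)\,w\big|_{y=0}.
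$$

For a boundary $x=x_s-\kappa y^2+\dots$, the $y$ derivatives act on the step function and give

$$
\Pi_\Sigma-\Pi_\triangle=\tfrac32\,\kappa\,x_s(\mathcal Ax_s+2\mathcal B)\,e^{-\sigma x_s}. \tag{8}
$$

The convex and concave regions of ref. [3] have $\kappa=1/(2s_0)$ and $\kappa=-1/(4s_0)$. With the inputs in the second row of the table below, they change the leading-order result by $+20\%$ and $-10\%$. For other polynomial amplitudes the term linear in $\kappa$ is proportional to their second derivative at $u=1/2$. It can be accidentally small, but it does not vanish in general.

### The tower

Instead of choosing a region, I keep all the resonances. Take equally spaced levels $x_0+j\Delta$ in both channels, neglecting hyperfine splittings, with $Z_{jk}=Z_{kj}$. Put $q_i=e^{-\sigma_i\Delta}$ and

$$
\epsilon=1-q_1q_2,\qquad \zeta=(1-q_1)(1-q_2).
$$

Any symmetric tower can be written as

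$$
e^{\sigma x_0}\Pi=\sum_{j,k\ge0}Z_{jk}\,q_1^jq_2^k=\frac{\zeta^\alpha}{\epsilon^{1+2\alpha}}\,\Phi(\epsilon,\zeta),\qquad Z_{00}=\Phi(1,1). \tag{9}
$$

The light-cone expansion probes small $\sigma$, where $\epsilon=O(\sigma)$ and $\zeta=O(\sigma^2)$. With $z=\sigma\Delta/2$ we have $\epsilon=2e^{-z}\sinh z$ and $\zeta=4e^{-z}\sinh(uz)\sinh(\bar uz)$. Hence, uniformly in $u$,

$$
\frac{\zeta^\alpha}{\epsilon^{1+2\alpha}}=\frac{(u\bar u)^\alpha}{\sigma\Delta}\,e^{(1+\alpha)z}\left[1-\frac{z^2}{6}(1+\alpha+2\alpha u\bar u)+O(z^4)\right].
$$

Define $\nu=x_0/\Delta-(1+\alpha)/2$ and use $\sigma\Delta=-\ln(1-\epsilon)$. Equating (9) with (3) gives

$$
\Phi=c_0+c_1\epsilon+\Phi_2+O(\sigma^3),\qquad c_0=N\mathcal A\Delta,\quad c_1=\nu c_0+N\mathcal B, \tag{10}
$$

$$
\Phi_2=c_0\left[\frac{\nu(\nu+1)}2\epsilon^2+\frac{(1+\alpha)\epsilon^2+2\alpha\zeta}{24}\right]+N\mathcal B\left(\nu+\tfrac12\right)\epsilon^2 . \tag{11}
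$$

The two terms of (3) determine $c_0$ and $c_1$. The term $\Phi_2$ is incomplete, because omitted higher twists enter at the same order. I therefore adopt the *minimal tower*

$$
\Phi=c_0+c_1\epsilon . \tag{12}
$$

This is an assumption, and it takes the place of the continuum ansatz. Some such assumption is unavoidable, since finitely many Taylor coefficients at the origin cannot fix $\Phi(1,1)$.

**Result 2.** *For $0<\alpha<1$ and $x_0,\Delta>0$, the minimal tower reproduces (3) for every $u$, up to relative corrections $O(\sigma^2)$. Its residues are*

$$
Z_{jk}=\frac{(1+\alpha)_j}{j!}\,\frac{(1+\alpha)_k}{k!}\,\frac{(-\alpha)_{|j-k|}}{(1+\alpha)_{|j-k|}}\left[c_0+c_1\left(1-\frac{jk}{(j+\alpha)(k+\alpha)}\right)\right], \tag{13}
$$

*where $(a)_n=a(a+1)\cdots(a+n-1)$. They are positive for $j=k$ and negative for all $j\ne k$, and every row sums to zero. In particular, $Z_{10}=Z_{01}=-\alpha Z_{00}$ and*

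$$
\boxed{\,f_Df_{D^*}\,g_{D^*D\pi}=\frac{m_c^2f_\pi}{m_D^2m_{D^*}}\,N\left[\mathcal A\left(x_0+\frac{1-\alpha}{2}\Delta\right)+\mathcal B\right]} \tag{14}
$$

The matching was shown in (10). For the residues, let $r_{jk}$ be the coefficient of $q_1^jq_2^k$ in $\zeta^\alpha\epsilon^{-1-2\alpha}$, and take $j\ge k$. Multiplying the three binomial series gives

$$
r_{jk}=\sum_{l=0}^k\frac{(1+2\alpha)_l}{l!}\frac{(-\alpha)_{j-l}}{(j-l)!}\frac{(-\alpha)_{k-l}}{(k-l)!}
=\frac{(-\alpha)_j(-\alpha)_k}{j!\,k!}\;{}_3F_2\!\left(\begin{matrix}-k,\,-j,\,1+2\alpha\\1+\alpha-j,\,1+\alpha-k\end{matrix};1\right).
$$

The series is terminating and balanced. By the Pfaff–Saalschütz formula it equals

$$
\frac{(1+\alpha)_k(-\alpha-j)_k}{(1+\alpha-j)_k(-\alpha)_k}.
$$

Substituting

$$
(-\alpha-j)_k=(-1)^k\frac{(1+\alpha)_j}{(1+\alpha)_{j-k}},\qquad (1+\alpha-j)_k=(-1)^k\frac{(-\alpha)_j}{(-\alpha)_{j-k}}
$$

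shows that $r_{jk}$ is the factor in front of the bracket in (13). The term $c_1\epsilon$ adds $c_1(r_{jk}-r_{j-1,k-1})$. Since $r_{j-1,k-1}/r_{jk}=jk/[(j+\alpha)(k+\alpha)]$, eq. (13) follows.

The bracket in (13) lies between $c_0>0$ and $c_0+c_1=N[\mathcal A(x_0+\frac{1-\alpha}2\Delta)+\mathcal B]>0$. The sign of $Z_{jk}$ is therefore that of $(-\alpha)_{|j-k|}$, which is negative for $j\neq k$. The rows converge absolutely, because $Z_{jk}=O(j^{-1-\alpha})$ at fixed $k$, and they sum to zero because (9) vanishes at $q_1=1$. Finally, $Z_{00}=c_0+c_1$ and (2) give (14). This completes the proof.

Equation (14) contains no Borel parameter, continuum threshold or fitted residue. For large $j$, $k$ and $|j-k|$, Stirling's formula shows that $Z_{jk}/\Delta^2$ approaches $-h$. The tower is thus locally dual to the negative density of Result 1.

### Numerical estimate

The lattice value $a_2(2\ \mathrm{GeV})=0.116^{+0.019}_{-0.020}$ [13] corresponds to $\alpha\simeq0.56$ at $1.5$ GeV.

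For twist 3, I insert the leading conformal corrections [14] into eqs. (40) and (41) of ref. [2]. The part of the $1/\sigma$ term that is even under $u\leftrightarrow\bar u$ acquires a second moment $10\eta_3$, and the $\mathcal B$ term acquires $5\eta_3$. Here $\eta_3=f_{3\pi}/(f_\pi\mu_\pi)\simeq0.01$. These moments correspond to $\alpha\simeq0.63$ and $0.80$, and the $\mathcal B$ term is only about an eighth of (14).

I take a common value $\alpha=0.6\pm0.1$ for charm, and $0.7$ at the higher scale used for bottom. The states $D(2550)$ and $D^*(2600)$ give $\Delta\simeq2.9\ \mathrm{GeV}^2$, on which (14) depends only weakly.

The ratio of (14) to the standard sum rule (6) is

$$
K=4^\alpha e^{-x_0/M^2}\,\frac{\mathcal A\left(x_0+\frac{1-\alpha}2\Delta\right)+\mathcal B}{\mathcal AM^2\left(1-e^{-x_s/M^2}\right)+\mathcal B},\qquad M^2=1/\sigma . \tag{15}
$$

The table gives $K$ for the central parameters of refs. [2] and [3], in powers of GeV. In the last two rows $m_Q$ and $\mu_\pi$ are rounded $\overline{\rm MS}$ values at $1.5$ and $3$ GeV.

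| | $m_Q$ | $\mu_\pi$ | $x_0$ | $\Delta$ | $\alpha$ | $M^2$ | $s_0$ | $K$ | published $g$ | $Kg$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $D$, ref. [2] | 1.30 | 1.65 | 2.07 | 2.9 | 0.6 | 3 | 6 | 1.31 | 12.5 | 16.4 |
| $D$, ref. [3] | 1.20 | 2.5 | 2.32 | 2.9 | 0.6 | 4.5 | 7 | 1.26 | 14.1 | 17.8 |
| $B$, ref. [3] | 4.47 | 3.15 | 8.1 | 6.9 | 0.7 | 16 | 37.5 | 1.42 | 30.0 | 42.5 |

With the second row and the lattice values $f_D=212$ MeV and $f_{D^*}=228.5$ MeV, the purely leading-order couplings are $13.3$ from (14) and $10.6$ from (6). I have not calculated the radiative corrections to the tower. Assuming that they rescale both determinations alike, I obtain

$$
g_{D^*D\pi}=17.8\pm1.6\pm1.7\pm2.9=17.8\pm3.7 . \tag{16}
$$

The first error is that of ref. [3], rescaled. The second comes from $\alpha$. The third is the size of the dropped term, $\Phi_2(1,1)/Z_{00}\simeq16\%$.

The bottom value also moves towards the lattice result $g_{B^*B\pi}\simeq45\pm6$ [15]. It is only indicative, because $\Phi_2$ reaches about $40\%$ there.

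## 3. Check of solvable potential models

The minimality assumption can be tested where the answer is known. Take $H=-\nabla^2+V(r)$ and

$$
\Pi=\langle \vec r=0|\,e^{-\sigma_1H}\,r\,e^{-\sigma_2H}\,|\vec r=0\rangle .
$$

The free heat kernel gives $\Pi=\sqrt{u\bar u}/(2\pi^2\sigma)$ at small $\sigma$. This is (3) with $\alpha=1/2$, $N\mathcal A=1/(2\pi^2)$ and $\mathcal B=0$. The minimal tower predicts

$$
Z_{00}=\frac{E_0+\Delta/4}{2\pi^2},\qquad \frac{Z_{10}}{Z_{00}}=-\frac12,\qquad \Delta=E_1-E_0 .
$$

For the oscillator $V=\Delta^2r^2/16$, Mehler's kernel gives $e^{\sigma E_0}\Pi=\Delta\,\zeta^{1/2}\epsilon^{-2}/(2\pi^2)$. The minimal tower is exact, with all its residues.

For $V=r$ the levels are not equally spaced, and $E_0=2.338$, $E_1=4.088$. The Airy matrix elements [16] give

$$
4\pi Z_{jj}=\tfrac23E_j,\qquad 4\pi Z_{jk}=-\frac{2}{(E_j-E_k)^2}\quad(j\ne k).
$$

All transitions are negative. Multiplying $Z_{jk}$ by the asymptotic level density $\sqrt E/\pi$ in each channel reproduces $-h$ of eq. (5) exactly. The minimal tower gives $4\pi Z_{00}=1.77$ against the true $1.56$, an error of $13\%$. The true ratio $Z_{10}/Z_{00}$ is $-0.42$.

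The triangle rule depends on its auxiliary parameters in both models. With $\sigma\to0$ and the threshold midway between $E_0$ and $E_1$, it gives $0.63$ of the true $Z_{00}$ for the oscillator and $0.66$ for the linear potential. With $\sigma\Delta=0.65$ and the threshold at $E_1$, close to the charm setting, it gives $0.85$ and $1.02$.

## 4. Check of $D\to\pi\ell\nu$ decay and of the Adler–Weisberger bound

The coefficient $c_0$ is proportional to the distribution amplitude continued to $u\bar u=1$, outside its physical range. The power law is therefore a real assumption, which $a_2$ alone cannot justify. A Gegenbauer series truncated at $a_2$ would even give a negative value there.

The semileptonic form factor tests this continuation. Its residues are proportional to $Z_{j0}=Z_{00}(-\alpha)_j/j!$, and the pole sum is an Euler beta function:

$$
f_+(q^2)=\frac{m_{D^*}f_{D^*}g_{D^*D\pi}}{2\Delta}\int_0^1dt\;t^{(m_{D^*}^2-q^2)/\Delta-1}(1-t)^\alpha . \tag{17}
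$$

With (16) this gives $f_+(0)=0.56$ and $f_+(q^2_{\max})\simeq3.2$. The lattice values are about $0.63$ and $3.1$ [17]. The two poles of ref. [4] gave $f_+(0)\simeq1.0$, so the tower removes most of that excess with no further parameter.

The test is sensitive to the exponent. With the measured coupling, (17) gives $f_+(0)=0.96$, $0.53$ and $0.40$ for $\alpha=0$, $0.6$ and $1$.

The first excited level has residue $\frac12m_{D^{*\prime}}f_{D^{*\prime}}g_{D^{*\prime}D\pi}\simeq-2.5\ \mathrm{GeV}^2$. With $f_{D^{*\prime}}\simeq0.14$ GeV [6], this means

$$
\frac{f_\pi|g_{D^{*\prime}D\pi}|}{2m_{D^{*\prime}}}\simeq0.33,
$$

below the Adler–Weisberger limit of $0.55$ obtained in ref. [4].

One comparison is less good. The width of the $D^*(2600)$ suggests a residue of $-1.0\pm0.3\ \mathrm{GeV}^2$ [6], less than half of mine. A level of the tower must also stand for the nearby $D$-wave state and for the continuum, so the prediction should not be assigned to that resonance alone.

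## 5. Conclusion

The negative contribution proposed in ref. [4] is required by the dependence of the light-cone expansion on the ratio of the Borel parameters. The standard choice $M_1^2=M_2^2$ discards that dependence. For power-law amplitudes the negative density is given by (5). It makes the sum rule depend on the duality region already at leading order, with the triangle at the bottom of the convex range. The tower (13) matches the expansion for all ratios and replaces the fitted residue by $Z_{10}=-\alpha Z_{00}$.

Equations (4)–(8), and the properties of the tower in Result 2, are exact for the input (3). The number (16) is an estimate. It also relies on the power-law shape, on equal spacing, on minimality and on a common radiative factor, and its error does not cover a change of functional form. That error is larger than the one quoted in ref. [3], which does not include the leading-order freedom (7). The gain is that the sign and size of the missing contribution are now calculated, and they account for the discrepancy. Better precision requires matching $\Phi$ at twist 4 and at order $\alpha_s$.

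## References

[1] BaBar Collaboration, Phys. Rev. Lett. 111 (2013) 111801.

[2] V. M. Belyaev, V. M. Braun, A. Khodjamirian, R. Rückl, Phys. Rev. D 51 (1995) 6177, hep-ph/9410280.

[3] A. Khodjamirian, B. Melić, Y.-M. Wang, Y.-B. Wei, JHEP 03 (2021) 016, arXiv:2011.11275.

[4] D. Becirevic, J. Charles, A. Le Yaouanc, L. Oliver, O. Pène, J.-C. Raynal, hep-ph/0212177.

[5] B. Blossier, A. Gérardin, arXiv:1604.02891.

[6] D. Bečirević, A. Le Yaouanc, A. Oyanguren, P. Roudeau, F. Sanfilippo, arXiv:1407.1019.

[7] G. Burdman, J. Kambor, Phys. Rev. D 55 (1997) 2817.

[8] C. Wang, arXiv:2608.12182; see also arXiv:2403.13087.

[9] M. Neubert, Phys. Rev. D 45 (1992) 2451; B. Blok, M. Shifman, Phys. Rev. D 47 (1993) 2949; B. Blok, M. Lublinsky, hep-ph/9706484; A. V. Radyushkin, hep-ph/0101227.

[10] B. Pullin, R. Zwicky, arXiv:2106.13617.

[11] C. A. Dominguez, hep-ph/0102190. For a related soft-wall tower see H. R. Grigoryan, A. V. Radyushkin, Phys. Rev. D 78 (2008) 115008.

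[12] E. Ruiz Arriola, W. Broniowski, hep-ph/0605318.

[13] RQCD Collaboration, JHEP 08 (2019) 065; addendum, JHEP 11 (2020) 037.

[14] V. M. Braun, I. E. Filyanov, Z. Phys. C 48 (1990) 239. The forms used are $\varphi_p=1+30\eta_3C_2^{1/2}(2u-1)$, $\varphi_\sigma=6u\bar u\,[1+5\eta_3C_2^{3/2}(2u-1)]$ and $\varphi_{3\pi}=360\,\alpha_1\alpha_2\alpha_3^2$.

[15] J. M. Flynn et al. (RBC and UKQCD), Phys. Rev. D 93 (2016) 014510.

[16] D. M. Goodmanson, Am. J. Phys. 68 (2000) 866.

[17] Fermilab Lattice and MILC Collaborations, arXiv:2212.12648.
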